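\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Argmax}{\operatornamewithlimits{argmax}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The exact order of regret in reinforcement learning\\ with restricted moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

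\begin{document}
\maketitle

\begin{abstract}
\noindent A player faces an unknown repeated game, sees only her realized payoffs, and can change action only along the edges of a connected graph. We determine how fast she can learn. As soon as one edge is missing, the smallest regret she can guarantee over $n$ stages, against every fixed sequence of opponents' actions, is of order $(n/\ln n)^{2/3}$. Whatever the number of actions, the constant is the cube root of the independence number of the graph, up to a power of its logarithm. We also prove that the minimax regret of the $k$-armed bandit with switching costs is of order $k^{1/3}(n/\ln(n/k))^{2/3}$ for all $n\geq 2k$. This closes the gap left by Dekel, Ding, Koren and Peres, and shows that the classical rate $n^{2/3}$ is not optimal.
\end{abstract}

\section{Introduction}

Since Brown's fictitious play~\cite{brown}, the best reply to the opponents' empirical frequencies has served as a benchmark for learning in games. Hannan~\cite{hannan} showed that a player can secure the corresponding payoff on her own, up to a total loss of order $\sqrt n$ over $n$ stages. This loss is called her \emph{regret}. Hannan's player has three resources: (i) her payoff function, (ii) the record of her opponents' moves, and (iii) free access to all her actions.

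The cost of giving up (i) and (ii) is known. If a player with $k$ actions observes only her realized payoffs, the optimal regret is of order $\sqrt{kn}$ (Auer et al.~\cite{acfs}, Audibert and Bubeck~\cite{ab}). Bena\"im and Raimond~\cite{br} gave up (iii) instead, by letting the available actions depend on the last one played. Bravo and Faure~\cite{bf} then removed all three resources. They built a payoff-based procedure with restricted moves whose empirical frequencies approach the Nash equilibria of two-player zero-sum and potential games, when both players use it. Their result is asymptotic, and it leads to a basic question: how much do the restrictions cost, and which feature of them is responsible?

The best available answers come from the theory of adversarial bandits. A player who must cross a bad action in order to travel between two good ones is, in effect, paying a switching cost. Holding each action for a long block of stages gives a regret of order $k^{1/3}n^{2/3}$ for the bandit with switching costs (Arora, Dekel and Tewari~\cite{adt}; see also \cite{rsc}). Dekel and Hazan~\cite{dh} obtained the exponent $2/3$ for deterministic Markov decision processes, which include restricted moves, and Koren, Livni and Mansour~\cite{klm} obtained it for metric movement costs. In the other direction, Cesa-Bianchi, Dekel and Shamir~\cite{cds} proved a lower bound of order $n^{2/3}$ when payoffs may drift without bound. For bounded payoffs, Dekel, Ding, Koren and Peres~\cite{ddkp} proved the lower bound $k^{1/3}n^{2/3}/\ln n$. The rate $n^{2/3}$ has since been commonly described as optimal. To our knowledge, no procedure with regret $o(n^{2/3})$ was known, even for two actions.

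We construct such a procedure, and we prove that its rate, $(n/\ln n)^{2/3}$, is the true one for every nontrivial graph of restrictions. For switching costs our bounds match up to a universal constant, jointly in $k$ and $n$. We also show that the leading term is governed by the largest number of actions between which no direct move is allowed, and not by the number of actions.

The procedure rests on two observations. First, suppose that the player changes action at a random date, and weights the payoffs received before and after it by the inverse of their distance to that date. She is then computing a truncated Hilbert transform. Because this operator is bounded, fluctuations common to both actions are divided by $\ln n$. Second, the rest of the estimation error comes from lasting differences between the two actions. A simple lose-shift rule converts these differences into a profit, which exceeds the damage they cause.

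Several ingredients have precedents. Drucker~\cite{drucker} and Qiao and Valiant~\cite{qv} gain a logarithmic factor, in a prediction problem, by looking at a bounded sequence on a random time scale. Lose-shift rules go back to Robbins~\cite{robbins}, and rules whose expected gain is a variance are familiar from Schlag~\cite{schlag}. Our choice rule is that of \cite{ab}. Sums of regularizers appear in \cite{bcl}, and hierarchies of moves in \cite{klm}. The independence number also arises when a graph describes side observations instead of moves (see \cite{ms}, and \cite{amm} for that model with switching costs). Finally, our lower bounds use the random process and the information argument of \cite{ddkp}, with a modest change that we point out below. The main novelty lies in the upper bounds.

Section~\ref{sec:model} contains the model, the procedure and the statements. Section~\ref{sec:prel} recalls the standard analysis and proves the two estimates that improve on it. The theorems are proved in Section~\ref{sec:proof}, apart from three auxiliary lemmas which are established in the Appendix.

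\section{The Model}\label{sec:model}

\subsection{Setting}

A player has a finite action set $S$, with $k=|S|\geq2$, and $\Delta(S)$ is the set of probability distributions on $S$. Her restrictions are given by a connected undirected graph $\HH$ on $S$: the action $s_{t+1}$ must be equal or adjacent to $s_t$. These are the restrictions defined by the irreducible reversible exploration matrices of \cite{br,bf}. We write $d$ for the diameter of $\HH$, and $\alpha$ for its \emph{independence number}, the largest size of a set of pairwise non-adjacent actions. Thus $\alpha\geq2$ unless $\HH$ is complete.

A sequence of payoff vectors $g_1,\dots,g_n\in[0,1]^S$ is fixed before play starts. In a game with payoff function $G$, one has $g_t=G(\cdot,s_t^{-})$, where $s_t^-$ is the opponents' action profile. The player knows $\HH$ and $n$. At stage $t$ she chooses $s_t$, possibly at random, and observes only the number $g_t(s_t)$.

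\begin{definition}
The \emph{minimax regret} under the restrictions $\HH$ is
\[
\Reg_n(\HH)=\inf\ \sup_{g_1,\dots,g_n}\Big\{\max_{s\in S}\sum_{t=1}^n g_t(s)-\EE\sum_{t=1}^n g_t(s_t)\Big\},
\]
where the infimum is over the strategies that respect $\HH$. The minimax regret with \emph{switching costs}, $\Sw_n(k)$, is defined in the same way, except that all moves are allowed and the player pays $1$ whenever $s_{t+1}\neq s_t$.
\end{definition}

The letters $c$ and $C$ denote positive universal constants, whose values are not fixed from one occurrence to the next.

\subsection{The compare-and-shift procedure}\label{sec:proc}

The horizon is divided into $N=\lfloor n/B\rfloor$ \emph{blocks} of $B$ stages, and the remaining stages are played arbitrarily. Each block is divided into \emph{cells} of $w$ stages, where $w>d$ and $4w$ divides $B$. We number the stages of a block $1,\dots,B$ and regard them as the circle $\ZZ/B\ZZ$.

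In each block the player forms a \emph{plan} $(X_t)$, which need not respect $\HH$. It is constant between certain stages, called \emph{cuts}, and stage $1$ is always a cut. At each cut she takes a shortest path to the planned action. Hence $s_t=X_t$, except possibly during the $d$ stages that start at a cut. We make the following convention.
\begin{equation}\label{eq:conv}
\text{All payoffs in the first $d$ stages of each block are replaced by $0$.}
\end{equation}
The player can make this replacement herself, and her true regret exceeds her regret for the modified payoffs by at most $dN$.

Her state variable is a vector of scores $R\in\RR^S$, initially $0$. Given parameters $\eta>0$ and $0<\gamma<1/k$, she starts each block by computing
\begin{equation}\label{CR}\tag{CR}
p=\Argmax\Big\{\eta\ps{x}{R}+2\sum_{s\in S}\sqrt{x(s)}\ :\ x\in\Delta(S),\ \min_s x(s)\geq\gamma\Big\}.
\end{equation}
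She draws two actions $I,J$ with law $p$ and a uniform stage $\tau$ of the block, all independently. A fair coin then selects one of two plans.

\begin{itemize}
\item[$(a)$] \emph{Comparison.} The plan is $I$ on the half-circle $\tau+1,\dots,\tau+B/2$, and $J$ on the other half. With $b=B/4$, she computes
\begin{equation}\label{eq:Z}
Z=\frac1\Lambda\sum_{j=w}^{b}\frac{g_{\tau+j}(I)-g_{\tau-j}(J)}{j},\qquad\text{where}\quad\Lambda=\sum_{j=w}^b\frac1j .
\end{equation}
\item[$(b)$] \emph{Lose-shift.} The plan is $I$, with one exception. After stage $\tau$, with probability $1-g_\tau(I)$, it moves to $J$ for the rest of the current cell, and then returns to $I$.
\end{itemize}
Each plan has at most three cuts. Since $d<w\leq B/4$, every payoff used in $(a)$ or $(b)$ is either observed, or equal to $0$ by \eqref{eq:conv}. At the end of the block, $R$ is replaced by $R+\hat g$, where
\begin{equation}\label{UR}\tag{UR}
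\hat g(s)=\frac{2Z}{p(s)}\ind_{\{I=s\}}\quad\text{after a comparison},\qquad \hat g=0\quad\text{after a lose-shift plan}.
\end{equation}
The values of $B,w,\eta,\gamma$ are given in Section~\ref{sec:upper}.

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $\HH$ be connected and not complete.
\begin{enumerate}
\item[\textup{(a)}] For every $n\geq2kd$,
\[
c\,\alpha^{1/3}\Big(\frac{n}{\ln(n/\alpha)}\Big)^{2/3}\leq\Reg_n(\HH)\leq C\,(kd)^{1/3}\Big(\frac{n}{\ln(n/(kd))}\Big)^{2/3}.
\]
\item[\textup{(b)}] There is $n_0(\HH)$ such that, for $n\geq n_0(\HH)$,
\[
c\,\alpha^{1/3}\leq\frac{\Reg_n(\HH)}{(n/\ln n)^{2/3}}\leq C\,\alpha^{1/3}(\ln\alpha)^{4/3}.
\]
\item[\textup{(c)}] If $\HH$ is the path with $2\alpha-1$ vertices, then the ratio in \textup{(b)} is at least $c\,\alpha^{1/3}(\ln\alpha)^{2/3}$ for large $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:switch}
For every $k\geq2$ and every $n\geq2k$,
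\[
c\,k^{1/3}\Big(\frac{n}{\ln(n/k)}\Big)^{2/3}\leq\Sw_n(k)\leq C\,k^{1/3}\Big(\frac{n}{\ln(n/k)}\Big)^{2/3}.
\]
\end{theorem}

\paragraph{Comments on the result.}
Together with \cite{acfs,ab}, Theorem~\ref{th:main} gives the order of the regret for every connected graph: it is $\sqrt n$ if the graph is complete, and $(n/\ln n)^{2/3}$ otherwise. In particular, in an unknown zero-sum game, the player's expected average payoff against any fixed sequence of moves is at least the value minus $O(n^{-1/3}(\ln n)^{-2/3})$. By (c), some power of $\ln\alpha$ is necessary in (b). We do not determine the best one, which lies between $2/3$ and $4/3$.

The proofs also cover the bounded memory model of \cite{adt,cds}. There, all moves are allowed, the observed payoff is $f_t(s_{t-d},\dots,s_t)\in[0,1]$ for a given $d\geq1$, and the benchmark is the best constant action. We show that the upper bound of Theorem~\ref{th:main}(a) and the lower bound of Theorem~\ref{th:switch} hold in that model. Its minimax policy regret is therefore also of order $(n/\ln n)^{2/3}$.

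\paragraph{Comments on the assumptions.}
Knowledge of $n$ does not affect the order of the regret, since the player can restart at the powers of $2$. The lower bounds already hold in a finite game, the one in which the opponent chooses a vector of $\{0,1\}^S$. Indeed, a strategy for binary payoffs can be used with general payoffs by rounding each observation at random, and this does not increase its worst-case regret.

On the other hand, the payoffs cannot be allowed to react freely to the player's moves. Let $s$ and $r$ be non-adjacent. Suppose that exactly one action pays $1$ at each stage, and the others pay $0$. This action is $r$ if $s$ has just been played, $s$ if $r$ has just been played, and is drawn uniformly from $\{s,r\}$ otherwise. The player can only earn when she enters $\{s,r\}$, so her expected total is at most $(n+1)/4$, while $s$ or $r$ earns at least $n/2$. Accordingly, our results are guarantees for one player, and we make no claim about the case where several players use the procedure against each other.

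\subsection{Examples}

\paragraph{Restricted Rock-Scissor-Paper.} In the first example of \cite{bf}, the direct move between Rock and Paper is forbidden. For unknown payoffs, the removal of this single edge raises the minimax regret from order $\sqrt n$ to order $(n/\ln n)^{2/3}$.

\paragraph{Stars.} In the $5\times5$ example of \cite{bf}, every change of action goes through a central action. For a star with $k\geq3$ vertices, $d=2$ and $\alpha=k-1$. The two bounds of Theorem~\ref{th:main}(a) then agree up to a universal constant, for all $n\geq4k$.

\paragraph{Many actions, few restrictions.} Suppose that among any three actions, some two are adjacent. Then $\alpha\leq 2$, and the regret is eventually at most $C(n/\ln n)^{2/3}$, however large $k$ is.

\section{Preliminaries to the proof, related work}\label{sec:prel}

\subsection{Regularized choice rules}

We first recall the usual analysis of rules such as \eqref{CR}. Let $\Psi$ be continuous and concave on $\RR_+^S$, and differentiable at points with positive coordinates. Put
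\[
D_\Psi(x,p)=\Psi(p)+\ps{\nabla\Psi(p)}{x-p}-\Psi(x).
\]
For a compact convex set $P\subseteq\Delta(S)$, let $\Phi(y)=\max_{x\in P}\{\ps xy+\Psi(x)\}$, and suppose that the maximum is attained at a point $p$ with positive coordinates. Optimality gives $\ps{x-p}{y+\nabla\Psi(p)}\leq0$ for $x\in P$. Hence, for every $z\in\RR^S$,
\begin{equation}\label{eq:ftrl}
\Phi(y+z)\leq\Phi(y)+\ps pz+\sup_{x\in P}\big\{\ps{x-p}{z}-D_\Psi(x,p)\big\}.
\end{equation}
We bound the last term with two scalar inequalities, valid for $x\geq0$ and $p,a>0$:
\begin{align}
(x-p)z-D_\psi(x,p)&\leq 2p^{3/2}z^2/a &&\text{if }\psi(x)=2a\sqrt x\text{ and }z\sqrt p\leq a/2,\label{eq:sqrt}\\
(x-p)z-D_\psi(x,p)&\leq pz^2 &&\text{if }\psi(x)=x\ln(a/x)\text{ and }z\leq1.\label{eq:ent}
\end{align}
For \eqref{eq:sqrt}, write $\sqrt x=(1+u)\sqrt p$. The left side equals $zp(2u+u^2)-a\sqrt p\,u^2$, which is at most $2zpu-a\sqrt p\,u^2/2$, and we maximize over $u$. In \eqref{eq:ent}, the maximum of the left side over $x$ is $p(e^z-1-z)$.

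\subsection{Two estimates on a block}

The procedure of \cite{adt} holds one action during each block, and estimates its mean payoff with an error of order $1$. For fixed $k$ and $d$, this leads to a regret of order $B\sqrt N+N$, hence $n^{2/3}$ at best. The next two lemmas replace $B\sqrt N$ by $B\sqrt N/\Lambda$. They only require that $w$ divides $B$ and that $w\leq b$.

For a real function $f$ on the block, let $\bar f=\frac1B\sum_tf_t$ and $\norm f^2=\frac1B\sum_tf_t^2$. Let $\tilde f_t$ be the average of $f$ over the cell that contains $t$.

\begin{lemma}\label{lm:hilbert}
Let $f,f':\ZZ/B\ZZ\to[0,1]$, and let
\[
Z_\tau=\frac1\Lambda\sum_{j=w}^b\frac{f_{\tau+j}-f'_{\tau-j}}{j}.
\]
Then $|Z_\tau|\leq1$, $\bar Z=\bar f-\bar f'$, and $\norm Z^2\leq2\Vert\tilde f-\tilde f'\Vert^2+98/\Lambda^2$.
\end{lemma}

\begin{proof}
The weights $1/(j\Lambda)$ sum to $1$, which gives the first two claims. With $\delta=f-f'$, write
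\[
Z_\tau=\frac1\Lambda\sum_{j=w}^b\frac{\tilde\delta_{\tau+j}}{j}
+\frac1\Lambda\sum_{j=w}^b\frac{(\delta-\tilde\delta)_{\tau+j}}{j}
+\frac1\Lambda\sum_{j=w}^b\frac{f'_{\tau+j}-f'_{\tau-j}}{j}.
\]
The first term is a convex combination of translates of $\tilde\delta$, so its norm is at most $\Vert\tilde\delta\Vert$.

The function $\delta-\tilde\delta$ is bounded by $2$ and sums to zero on each cell. Therefore
\begin{equation}\label{eq:F}
(\delta-\tilde\delta)_t=F_t-F_{t-1}\quad\text{for some $F:\ZZ/B\ZZ\to[-w,w]$.}
\end{equation}
Summation by parts bounds the second term by $\Lambda^{-1}\cdot w\cdot(2/w)=2/\Lambda$ in absolute value.

The third term is $\Lambda^{-1}Tf'$, where $T$ is a convolution operator that multiplies the character $t\mapsto e^{\mathrm itx}$ by $2\mathrm i\sum_{j=w}^b\sin(jx)/j$. We use the classical bound
\[
\Big|\sum_{j=w}^b\frac{\sin(jx)}{j}\Big|\leq1+\pi .
\]
To check it, assume $0<x\leq\pi$. The terms with $j\leq1/x$ contribute at most $1$. By summation by parts, the others contribute at most $x/\sin(x/2)\leq\pi$. Since $T$ vanishes on constants, Parseval's identity gives $\norm{Tf'}\leq2(1+\pi)\norm{f'-1/2}\leq1+\pi$. Altogether $\norm Z\leq\Vert\tilde\delta\Vert+7/\Lambda$.
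\end{proof}

For $p\in\Delta(S)$, we measure the lasting differences between actions by
\begin{equation}\label{eq:V}
V(s)=\sum_{r\in S}p(r)\norm{\tilde g(s)-\tilde g(r)}^2\in[0,1],\qquad V=\sum_{s\in S}p(s)V(s).
\end{equation}

\begin{lemma}\label{lm:shift}
The lose-shift plan satisfies $\EE\sum_{t=1}^Bg_t(X_t)\geq B\ps p{\bar g}+(wV-1)/4$.
\end{lemma}

\begin{proof}
The constant plan $I$ earns $B\ps p{\bar g}$ in expectation. Put $\delta_t=g_t(J)-g_t(I)$, and write $u\prec t$ if $u<t$ and both stages lie in the same cell. Given $(I,J)$, the shift brings an expected additional payoff of
\[
\frac1B\sum_{u\prec t}(1-g_u(I))\,\delta_t .
\]
Since $(I,J)$ and $(J,I)$ have the same law, we may average this expression with the one obtained by exchanging $I$ and $J$. The result is
\[
\frac1{2B}\sum_{u\prec t}\delta_u\delta_t
=\frac1{4B}\Big[\sum_{\text{cells}}\Big(\sum_{t\in\text{cell}}\delta_t\Big)^2-\sum_t\delta_t^2\Big]
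\geq\frac{w\Vert\tilde\delta\Vert^2-1}{4}.
\]
Finally, $\EE\Vert\tilde\delta\Vert^2=V$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We write $p_i,\hat g_i,\bar g_i,V_i$ for the quantities attached to block $i$. The index is dropped when we study a single block, and expectations are then conditional on the previous blocks.

\subsection{Upper bounds in Theorem~\ref{th:main}(a) and Theorem~\ref{th:switch}}\label{sec:upper}

Let $m=n/(kd)\geq2$, $L=\ln m$ and $\rho=kd\,(m/L)^{2/3}$. We must show that the regret is at most $C\rho$. The regret never exceeds $n=kdm$, so we may assume that $m$ is larger than any given universal constant. Let $w=d\lceil L^5\rceil$, let $B$ be the smallest multiple of $4w$ that is at least $d\,m^{1/3}L^{2/3}$, and set
\[
\eta=L/\sqrt N,\qquad\gamma=16\eta^2 .
\]
For large $m$ we have $B\leq2d\,m^{1/3}L^{2/3}$ and $\rho/4\leq dN\leq\rho$. It follows that $k\gamma<1$ and
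\begin{equation}\label{eq:param}
\Lambda\geq\ln\frac{B}{4w}\geq\frac L4,\qquad
\frac{B\sqrt{kN}}{L}\leq2\rho,\qquad
B+k\gamma n\leq C\rho,\qquad
B\eta\sqrt k\leq CdL^2 .
\end{equation}

\paragraph{One block.} In a comparison, each $X_t$ has law $p$. The cuts cost at most $3d$. By Lemma~\ref{lm:shift},
\begin{equation}\label{eq:payoff}
\EE\sum_{t=1}^Bg_t(s_t)\geq B\ps p{\bar g}+\frac w8V-4d .
\end{equation}
Apply Lemma~\ref{lm:hilbert} to $f=g(I)$ and $f'=g(J)$. By \eqref{UR},
\[
\EE\,\hat g(s)=\bar g(s)-\ps p{\bar g},\qquad
\EE\,\hat g(s)^2\leq\frac{C}{p(s)}\big(L^{-2}+V(s)\big).
\]
The Cauchy--Schwarz inequality gives $\sum_s\sqrt{p(s)}\leq\sqrt k$. Since $V(s)^2\leq V(s)$, it also gives
\[
\sum_s\sqrt{p(s)}\,V(s)\leq\sqrt{kV}\leq\sqrt k\,(L^{-2}+L^2V).
\]
Consequently,
\begin{equation}\label{eq:second}
\EE\sum_sp(s)^{3/2}\hat g(s)^2\leq C\sqrt k\,(L^{-2}+L^2V).
\end{equation}

\paragraph{Summing over blocks.} We use \eqref{eq:ftrl} with $\Psi(x)=2\sum_s\sqrt{x(s)}$, $y=\eta R$, $z=\eta\hat g$, and the set $P$ that appears in \eqref{CR}. Inequality \eqref{eq:sqrt} applies with $a=1$, because $\eta|\hat g(s)|\sqrt{p(s)}\leq2\eta/\sqrt\gamma=1/2$. Since $0\leq\Psi\leq2\sqrt k$ on $P$, we obtain, for every $x\in P$,
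\[
\sum_{i=1}^N\ps{x-p_i}{\hat g_i}\leq\frac{2\sqrt k}{\eta}+2\eta\sum_{i=1}^N\sum_sp_i(s)^{3/2}\hat g_i(s)^2 .
\]
Fix an action $s^*$, and let $x$ put mass $\gamma$ on each other action and the rest on $s^*$. We take expectations, multiply by $B$, and use \eqref{eq:second} and \eqref{eq:param}:
\begin{align*}
B\,\EE\sum_i\big(\bar g_i(s^*)-\ps{p_i}{\bar g_i}\big)
&\leq k\gamma n+C\frac{B\sqrt{kN}}{L}+CB\eta\sqrt k\,L^2\,\EE\sum_iV_i\\
&\leq C\rho+CdL^4\,\EE\sum_iV_i .
\end{align*}
We now add \eqref{eq:payoff} over the blocks, and account for convention \eqref{eq:conv} and for the remaining stages. The regret against $s^*$ is at most
\[
C\rho+5dN+B+\Big(CdL^4-\frac w8\Big)\EE\sum_iV_i .
\]
Since $w\geq dL^5$, the last term is nonpositive for large $m$. This proves the upper bound in Theorem~\ref{th:main}(a).

\paragraph{Switching costs and memory.} With switching costs, take $d=1$ and let the player follow the plan exactly. She pays at most $3N\leq3\rho$ for her switches, which proves the upper bound in Theorem~\ref{th:switch}. In the bounded memory model, put $g_t(s)=f_t(s,\dots,s)$ and let her again follow the plan. She receives $g_t(X_t)$ outside the $d$ stages that start at a cut, and the proof above uses nothing else about her moves. \qed

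\subsection{Lower bounds}\label{sec:lower}

The process below is the multi-scale random walk of \cite{ddkp}, restarted at regular intervals. In that paper the noise is so small that, with high probability, no payoff is ever truncated. We only ask that most payoffs are not truncated. This permits more noise and gains a factor $(\ln n)^{1/3}$. We also allow general profiles $\psi_i$, in order to prove (c).

\begin{proposition}\label{pr:lower}
Let $(A,\varrho)$ be a metric space with $a\geq2$ points, and let $D,\kappa>0$. For $i\in A$, let $\psi_i:A\to[0,1]$ satisfy $\psi_i(i)=1$. Assume that, for all $s,r\in A$,
\[
\frac1a\sum_i\psi_i(s)\leq\frac12,\qquad
\frac1a\sum_i\big(\psi_i(s)-\psi_i(r)\big)^2\leq\frac{\varrho(s,r)}{D},\qquad
\sum_i\psi_i(s)^2\leq\kappa .
\]
Let $n\geq2a$, $h=\lceil\log_2(n/a)\rceil$ and $\varepsilon=2^{-7}(D/(nh^2))^{1/3}$, and assume that $\varepsilon^2h\kappa\leq2^{-13}$. Consider a player who moves freely in $A$, but pays $\varrho(s,r)/2$ for a move from $s$ to $r$. For each of her strategies, some sequence of payoffs in $[1/2,1]^A$ gives a regret of at least $\varepsilon n/8$ over $n$ stages.
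\end{proposition}

\begin{proof}
Note that $\kappa\geq1$, so $\varepsilon\leq1/8$. Number the stages $0,\dots,n-1$, and call the multiples of $2^h$ \emph{roots}. There are at most $a$ roots. If $t$ is not a root, let $t^-=t-2^\nu$, where $2^\nu$ is the largest power of $2$ dividing $t$. For each $\nu<h$ the corresponding intervals $(t^-,t]$ are disjoint. Hence a stage lies in at most $h$ of these intervals.

Let $(\xi_t)$ be independent centered Gaussian variables of variance $\sigma^2=2^{-10}/h$. Put $W_t=\xi_t$ at the roots, and $W_t=W_{t^-}+\xi_t$ elsewhere. Each $W_t$ is a sum of at most $h+1\leq2h$ of these variables, so $\PP(|W_t|>1/8)\leq1/8$ by Chebyshev's inequality. Let $\varphi(x)$ be the projection of $3/4+x$ on $[1/2,1]$. Draw $i$ uniformly in $A$, independently, and set
\[
g_t(s)=\varphi\big(W_t+\varepsilon\psi_i(s)\big).
\]
We bound the regret averaged over these payoffs. By conditioning on the player's private randomness, we may assume that her strategy is deterministic. We may also let her observe $Y_t=W_t+\varepsilon\psi_i(s_t)$.

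The function $\varphi$ is nondecreasing and has slope $1$ on $[-1/4,1/4]$. Therefore
\[
g_t(i)-g_t(s_t)\geq\varepsilon\big(1-\psi_i(s_t)\big)-\varepsilon\ind_{\{|W_t|>1/8\}} .
\]
Let $M$ be the total distance travelled. Let $(s'_t)$ be the play of the strategy that imitates the given one, but stops moving for good when the next move would bring the total distance above $2\varepsilon n$. Either the two plays coincide, or $M/2\geq\varepsilon n$. In both cases,
\[
\varepsilon\sum_t\big(1-\psi_i(s_t)\big)+M/2\geq\varepsilon\sum_t\big(1-\psi_i(s'_t)\big).
\]
Let $P_i$ be the law of the observations under the second strategy, given $i$. The average regret is thus at least
\begin{equation}\label{eq:low}
\varepsilon n\Big(\frac78-\frac1a\sum_i\EE_{P_i}\Big[\frac1n\sum_t\psi_i(s'_t)\Big]\Big).
\end{equation}

Let $P_0$ be the law of the observations when $\psi_i$ is replaced by $0$. Under $P_i$, given the past, $Y_t$ is Gaussian with variance $\sigma^2$. Its mean is $\varepsilon\psi_i(s'_t)$ at a root, and $Y_{t^-}+\varepsilon(\psi_i(s'_t)-\psi_i(s'_{t^-}))$ elsewhere. By the triangle inequality, the sum of $\varrho(s'_t,s'_{t^-})$ over the stages that are not roots is at most $2h\varepsilon n$. The chain rule for relative entropy now gives
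\[
\frac1a\sum_i\operatorname{KL}(P_0\Vert P_i)\leq\frac{\varepsilon^2}{2\sigma^2}\Big(\frac{2h\varepsilon n}{D}+\kappa\Big)
=2^{-11}+2^9\varepsilon^2h\kappa\leq\frac18 .
\]
By the inequalities of Pinsker and Jensen, the total variation distance between $P_0$ and $P_i$ is at most $1/4$ on average over $i$. If each $P_i$ is replaced by $P_0$, the average in \eqref{eq:low} is at most $1/2$. Hence \eqref{eq:low} is at least $\varepsilon n(7/8-1/2-1/4)=\varepsilon n/8$.
\end{proof}

\paragraph{Switching costs and memory.} Suppose that $\varrho(s,r)\geq1$ for $s\neq r$. The functions $\psi_i=\ind_{\{i\}}$ satisfy the assumptions with $D=a/2$ and $\kappa=1$, and $\varepsilon^2h\leq2^{-14}$. The regret is therefore at least
\begin{equation}\label{eq:lowa}
c\,a^{1/3}\big(n/\ln(n/a)\big)^{2/3}.
\end{equation}
With the discrete metric and $a=k$, this proves the lower bound in Theorem~\ref{th:switch}, even for switching cost $1/2$. For the bounded memory model, take $f_t=g_t(s_t)-\frac12\ind_{\{s_t\neq s_{t-1}\}}\in[0,1]$.

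\paragraph{Restricted moves.} Let $A$ be an independent set of size $\alpha$, and give payoff $0$ to all other actions. For $s,r\in A$, let $\varrho(s,r)$ be the least number of stages spent outside $A$ by a walk from $s$ to $r$. This is a metric, and $\varrho(s,r)\geq1$ for $s\neq r$.

Given a strategy on $\HH$, consider the player on $A$ who simulates it and plays the last action of $A$ that it has visited. Before the first visit she plays the action of $A$ that will be visited first, if there is one; she can compute it, since payoffs outside $A$ are known. At each stage that the simulated strategy spends outside $A$, she earns at least $1/2$ more than it does. Her total distance is at most the number of such stages. Her regret, movement costs included, is thus no larger than that of the simulated strategy. By \eqref{eq:lowa}, the lower bounds in Theorem~\ref{th:main}(a) and (b) follow.

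\paragraph{Paths.} For (c) we may assume that $\ln\alpha\geq4$, since the lower bound in (b) covers the other cases. Let $A$ be the set of odd vertices, identified with $\{1,\dots,\alpha\}$, so that $\varrho(s,r)=|s-r|$. Take
\[
\psi_i(s)=1-\frac{\ln(1+|s-i|)}{\ln\alpha}.
\]
Then $\sum_i\psi_i(s)\leq2\sum_{j=1}^\alpha\ln(\alpha/j)/\ln\alpha\leq2\alpha/\ln\alpha\leq\alpha/2$. As $i$ varies, the integer $j=1+\min\{|s-i|,|r-i|\}$ takes each value at most four times. Hence
\[
\sum_i\big(\psi_i(s)-\psi_i(r)\big)^2\leq\frac4{(\ln\alpha)^2}\sum_{j\geq1}\ln^2\Big(1+\frac{|s-r|}{j}\Big)
\leq\frac{4|s-r|}{(\ln\alpha)^2}\int_0^\infty\ln^2\Big(1+\frac1x\Big)dx .
\]
The integral is finite, so Proposition~\ref{pr:lower} applies for large $n$, with $D=c\,\alpha(\ln\alpha)^2$ and $\kappa=\alpha$. This proves (c). \qed

\subsection{Upper bound in Theorem~\ref{th:main}(b)}\label{sec:alpha}

We refine the procedure. The player keeps a set $U$ of actions whose scores have never fallen far behind. The subgraph induced on $U$ has at most $\alpha$ connected components. Inside a component she can move constantly at no cost, by means of a Metropolis chain as in \cite{br,bf}. Comparisons are then needed only between components.

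The graph is now fixed and $n$ is large. The constants in $O_\HH(\cdot)$ may depend on $\HH$, while $C$ remains universal. Put $L=\ln n$, $\ell=\ln(e\alpha)$ and $w=\lceil n^{1/12}\rceil$. Let $B$ be the smallest multiple of $w$ that is at least $(\alpha^2L^2n/\ell)^{1/3}$, and set
\[
N=\lfloor n/B\rfloor,\qquad\eta=\frac{L}{\sqrt{\ell N}},\qquad\theta=L^{-15},\qquad b=\Big\lfloor\frac{\theta B}{8k}\Big\rfloor .
\]
Then $d<w<b$, $\Lambda\geq L/5$ and $\eta B=O_\HH(L^2)$. Convention \eqref{eq:conv} remains in force.

\paragraph{Choice rule.} The letter $Q$ ranges over the components of $U$, and $\alpha(Q)$ is the independence number of the subgraph induced on $Q$. With $x(Q)=\sum_{s\in Q}x(s)$, define
\[
\Psi_U(x)=\sum_Qx(Q)\ln\frac{e\,\alpha(Q)}{x(Q)}+\frac2{\sqrt k}\sum_{s\in U}\sqrt{x(s)}+2L^3\sum_{s\notin U}\sqrt{x(s)},
\]
and $\Phi_U(y)=\max_{x\in\Delta(S)}\{\ps xy+\Psi_U(x)\}$. Initially $U=S$ and $R=0$. Before each block the player removes from $U$, one at a time and for good, every action $s$ such that
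\[
\eta R(s)<\eta\max_{r\in S}R(r)-L^7 .
\]
She then lets $p$ be the maximizer in $\Phi_U(\eta R)$. By Lemma~\ref{lm:reg}, each removal increases $\Phi_U(\eta R)$ by at most $4/L$, and $p(s)\geq\theta$ for $s\in U$. Let $q_Q=p(\cdot\mid Q)$. By \eqref{eq:V} and convexity, any distributions $q,q'$ on $U$ satisfy
\begin{equation}\label{eq:disp}
\norm{\ps q{\tilde g}-\ps{q'}{\tilde g}}^2\leq V/\theta^2 .
\end{equation}

\paragraph{Plans.} Let $\omega(Q,Q')$ be the largest distance in $\HH$ between a point of $Q$ and a point of $Q'$. Lemma~\ref{lm:tree} arranges the components in a rooted tree of depth at most $C\ell$, whose edges have total $\omega$-length at most $C\alpha\ell$. Let $q_*$ be the distribution $q_Q$ of the root. If $U$ is empty, the tree is empty and we set $q_*=0$. The player uses each of the following plans with probability $1/3$.

\begin{itemize}
\item[$(a)$] \emph{Tour.} List the components in the order in which a depth-first walk on the tree visits them, with repetitions. The list has fewer than $2k$ terms. Starting at a uniform point of the circle, assign to these terms consecutive arcs of $2b$ stages each. On an arc assigned to $Q$, the plan is an independent copy of the stationary chain of Lemma~\ref{lm:metro}, with law $q_Q$. Let $e(s)$ be the expected number of stages of the arcs at which $s$ is planned. Then $e(s)\leq\theta B/2$ on $U$, and $e(s)=0$ elsewhere. On the rest of the circle the plan is a single action, drawn with probabilities proportional to $Bp(s)-e(s)\geq0$.
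\item[$(b)$] \emph{Lose-shift}, as in Section~\ref{sec:proc}.
\item[$(c)$] \emph{Probe.} Draw $I$ with law $p$, a uniform action $r$ and a uniform stage $u$, independently. The plan is $r$ at stages $\max\{1,u-d\},\dots,u$, and $I$ elsewhere. The player thus learns $g_u(r)$.
\end{itemize}

In a tour, each $X_t$ has law $p$, because the starting point is uniform. The cuts are stage $1$ and the boundaries of the arcs, and between cuts the plan respects $\HH$. The whole plan is drawn before the block starts, so after a cut the player can head for the position that the plan will have when she arrives. This takes at most $d$ stages. It takes at most $\omega(Q,Q')$ stages at a cut from an arc of $Q$ to an arc of $Q'$, provided that she was on the plan just before; this can fail only for one cut, close to stage $1$. Each edge of the tree is crossed twice, and $d\leq2\alpha$ by Lemma~\ref{lm:tree}. The cuts of a tour therefore cost at most $C\alpha\ell$. A probe costs at most $Cd$ compared with the constant plan $I$. With Lemma~\ref{lm:shift}, we obtain
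\begin{equation}\label{eq:payoff2}
\EE\sum_{t=1}^Bg_t(s_t)\geq B\ps p{\bar g}+\frac w{12}V-C\alpha\ell .
\end{equation}

\paragraph{Updating rule.} Consider a tour. If $Q$ is not the root, let $\tau$ be the stage just before its first arc. This stage ends an arc of the parent $Q^-$ of $Q$. Set
\[
Z_Q=\frac1\Lambda\sum_{j=w}^b\frac{g_{\tau+j}(X_{\tau+j})-g_{\tau-j}(X_{\tau-j})}{j}.
\]
For any component $Q$ and any $s\in Q$, set
\[
A_s=\frac1b\sum_tg_t(X_t)\Big(\frac{\ind_{\{X_t=s\}}}{q_Q(s)}-1\Big),
\]
where $t$ runs over the second half of the first arc of $Q$. As before, all the payoffs involved are known to the player. Define:
\begin{itemize}
\item $z^0(Q)=3\sum_{Q'}Z_{Q'}$ after a tour, where $Q'$ runs along the branch from the root (excluded) to $Q$ (included);
\item $z^1(s)=3A_s$ after a tour, for $s\in U$;
\item $z^2(s)=3k\,g_u(r)\big(\ind_{\{r=s\}}-q_*(r)\big)$ after a probe, for $s\notin U$.
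\end{itemize}
Each of these variables is $0$ after the other two plans. The scores are increased by $\hat g$, where $\hat g(s)=z^0(Q)+z^1(s)$ for $s\in Q$, and $\hat g(s)=z^2(s)$ for $s\notin U$.

\paragraph{Moments.} Given the starting point of the tour, the mean of $Z_Q$ is the quantity $Z_\tau$ of Lemma~\ref{lm:hilbert}, for $f_t=\ps{q_Q}{g_t}$ and $f'_t=\ps{q_{Q^-}}{g_t}$. Its conditional variance is $O_\HH(1/(\theta w))$, by Lemma~\ref{lm:metro}. Since $\tau$ is uniform, Lemma~\ref{lm:hilbert} and \eqref{eq:disp} give, for large $n$,
\[
\EE Z_Q=\ps{q_Q-q_{Q^-}}{\bar g},\qquad\EE Z_Q^2\leq CL^{-2}+2V/\theta^2 .
\]
Likewise, the conditional variance of $A_s$ is $O_\HH(1/(\theta^3b))$. Its conditional mean is the average of $\delta_t=g_t(s)-\ps{q_Q}{g_t}$ over a uniformly placed arc of $b$ stages. By \eqref{eq:F}, this is within $2w/b$ of the average of $\tilde\delta$ over the same arc. Hence, for large $n$,
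\[
\EE A_s=\bar g(s)-\ps{q_Q}{\bar g},\qquad\EE A_s^2\leq L^{-3}+2V/\theta^2 .
\]
Finally, $|z^2(s)|\leq3k$ and $\EE z^2(s)=\bar g(s)-\ps{q_*}{\bar g}$. Summing along the branches, we find that
\begin{equation}\label{eq:unbiased}
\EE\,\hat g(s)=\bar g(s)-\ps{q_*}{\bar g}\qquad\text{for every }s\in S .
\end{equation}

We apply \eqref{eq:ftrl} to $\Psi_U$ and $z=\eta\hat g$, pairing $z^0,z^1,z^2$ with the three sums in $\Psi_U$. These variables are $O_\HH(1/\theta)$ and $\eta/\theta\to0$, so \eqref{eq:sqrt} and \eqref{eq:ent} apply. The supremum in \eqref{eq:ftrl} is at most
\[
\eta^2\Big[\sum_Qp(Q)z^0(Q)^2+2\sqrt k\sum_{s\in U}z^1(s)^2+\frac2{L^3}\sum_{s\notin U}z^2(s)^2\Big].
\]
Each $z^0(Q)$ is a sum of at most $C\ell$ terms. For large $n$, the expectation of the bracket is therefore at most $C\ell^2/L^2+O_\HH(\theta^{-2})V$.

\paragraph{Conclusion.} We have $\Phi_S(0)=\ell+2$, and the removals add at most $4k/L\leq1$ in total. At the end, $\Phi_U(\eta R)\geq\eta R(s^*)$ for every action $s^*$, removed or not. Summing over the blocks and using \eqref{eq:unbiased}, we get
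\[
\EE\sum_i\big(\bar g_i(s^*)-\ps{p_i}{\bar g_i}\big)\leq\frac{\ell+3}{\eta}+\frac{C\eta N\ell^2}{L^2}+O_\HH(\eta\theta^{-2})\,\EE\sum_iV_i .
\]
Multiply by $B$ and use \eqref{eq:payoff2}. Including the cost of \eqref{eq:conv} and of the remaining stages, the regret is at most
\[
C\frac{\ell^{3/2}\sqrt{nB}}{L}+C\alpha\ell\frac nB+B+\Big(O_\HH(L^{32})-\frac w{12}\Big)\EE\sum_iV_i .
\]
The last term is nonpositive for large $n$. By the choice of $B$, the others add up to at most $C\alpha^{1/3}\ell^{4/3}(n/L)^{2/3}$. Since $\ell\leq3\ln\alpha$, the proof is complete. \qed

\appendix
\section{Appendix}

We keep the notation of Section~\ref{sec:alpha}. Distinct components of $U$ are not joined by any edge, so $\sum_Q\alpha(Q)\leq\alpha$.

\subsection{Removal of an action}

\begin{lemma}\label{lm:reg}
For large $n$, the following holds.
\begin{enumerate}
\item[\textup{(i)}] The removal of an action from $U$ increases $\Phi_U(\eta R)$ by at most $4/L$.
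\item[\textup{(ii)}] After the removals, $p(s)\geq\theta$ for every $s\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Psi_U$ is strictly concave, and it is nondecreasing in each coordinate on $\{x\geq0:\sum_sx(s)\leq1\}$. Because of the square roots, the maximizer has positive coordinates.

(i) Let $s\in Q$ be removed, put $U'=U\setminus\{s\}$, and let $Q_j$ be the components of $Q\setminus\{s\}$. For $x\in\Delta(S)$ we have $\sum_jx(Q_j)\leq x(Q)$, and also $\sum_j\alpha(Q_j)\leq\alpha(Q)$. The log-sum inequality and monotonicity give
\[
\sum_jx(Q_j)\ln\frac{e\,\alpha(Q_j)}{x(Q_j)}\leq x(Q)\ln\frac{e\,\alpha(Q)}{x(Q)} .
\]
Hence $\Psi_{U'}(x)\leq\Psi_U(x)+2L^3\sqrt{x(s)}$.

Now let $x$ be the maximizer in $\Phi_{U'}(\eta R)$. Transfer the mass $x(s)$ to an action with the highest score. This raises $\eta\ps xR$ by at least $L^7x(s)$, and lowers $\Psi_{U'}$ by at most $2L^3\sqrt{x(s)}$. By optimality, $\sqrt{x(s)}\leq2L^{-4}$. Therefore $\Phi_{U'}(\eta R)\leq\Phi_U(\eta R)+4/L$.

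(ii) Choose $r$ with $p(r)\geq1/k$. Then $\partial_r\Psi_U(p)\leq2\ln k+L^3\sqrt k\leq L^7$. For $s\in U$, the first-order conditions yield
\[
\frac1{\sqrt{k\,p(s)}}\leq\partial_s\Psi_U(p)=\eta\big(R(r)-R(s)\big)+\partial_r\Psi_U(p)\leq2L^7 .
\]
Thus $p(s)\geq L^{-14}/(4k)\geq\theta$.
\end{proof}

\subsection{A short tree}

\begin{lemma}\label{lm:tree}
We have $d\leq2\alpha$. Moreover, the components of any nonempty $U\subseteq S$ are the nodes of a rooted tree of depth at most $\log_2\alpha$, whose edges have total $\omega$-length at most $6\alpha(1+\log_2\alpha)$.
\end{lemma}

\begin{proof}
Taking every other vertex of a shortest path gives an independent set. Hence $d\leq2\alpha$, and each component $Q$ has diameter at most $2\alpha(Q)$.

Choose one vertex in each of the $m\leq\alpha$ components. These vertices are independent, so they belong to a maximal independent set $E$, with $|E|\leq\alpha$. Every vertex of $\HH$ is within distance $1$ of $E$. Since $\HH$ is connected, so is the graph on $E$ that joins points at distance at most $3$. Going around a spanning tree of this graph gives a walk in $\HH$ of length at most $6\alpha$ that visits all of $E$. Number the chosen vertices $r_1,\dots,r_m$, and their components $Q_1,\dots,Q_m$, in the order of first visits. Then $\sum_j\dist(r_j,r_{j+1})\leq6\alpha$.

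Take the balanced binary search tree on $\{1,\dots,m\}$: the root is a median, and the two sides are treated recursively. Its depth is at most $\log_2m$. The edges between two given consecutive levels span intervals with disjoint interiors, so the sum of $\dist(r_i,r_j)$ over these edges is at most $6\alpha$. Finally,
\[
\omega(Q_i,Q_j)\leq\dist(r_i,r_j)+2\alpha(Q_i)+2\alpha(Q_j).
\]
Each node has degree at most $3$, so the last two terms contribute at most $6\alpha$ over the whole tree.
\end{proof}

\subsection{Noise inside a component}

\begin{lemma}\label{lm:metro}
Let $Q\subseteq S$ induce a connected subgraph, and let $q\in\Delta(Q)$ satisfy $q(s)\geq\theta$ on $Q$. For adjacent $s\neq r$ in $Q$, put
\[
M(s,r)=\frac1{2k}\min\Big\{1,\frac{q(r)}{q(s)}\Big\},
\]
and put the remaining mass on the diagonal. Then $q$ is invariant for $M$, and the stationary chain $(X_t)$ satisfies, for all functions $f_t:Q\to\RR$,
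\[
\var\Big(\sum_tf_t(X_t)\Big)\leq\frac{4k^2}{\theta}\sum_t\max_sf_t(s)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $|Q|\geq2$. The chain is reversible with respect to $q$, and $q(s)M(s,r)\geq\theta/(2k)$ on each edge. Given $f:Q\to\RR$, join a minimizer of $f$ to a maximizer by a path with at most $k$ edges. The Cauchy--Schwarz inequality along this path gives
\[
\sum_{\text{edges }\{s,r\}}q(s)M(s,r)\big(f(s)-f(r)\big)^2\geq\frac{\theta}{2k^2}(\max f-\min f)^2\geq\frac{\theta}{2k^2}\var_q(f).
\]
The spectral gap is thus at least $\chi=\theta/(2k^2)$. The eigenvalues are nonnegative, since $M(s,s)\geq1/2$. With $a_t=\max_s|f_t(s)|$, the covariance of $f_t(X_t)$ and $f_u(X_u)$ is therefore at most $(1-\chi)^{|t-u|}a_ta_u$. Using $a_ta_u\leq(a_t^2+a_u^2)/2$ and summing over $t$ and $u$, we obtain the bound $(2/\chi)\sum_ta_t^2$.
\end{proof}

\end{document}
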